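\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\R{\mathbb R}
\newcommand\cP{\mathcal P}
\newcommand\cB{\mathcal B}
\newcommand\cS{\mathcal S}
\newcommand\kr{Krzy\.{z}}
\newcommand\av{\operatorname{av}}
\newcommand\jet[1]{\stackrel{#1}{\sim}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{The Krzy\.{z} Problem for General Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: We conjecture that the $n^{\rm th}$ Taylor coefficient of a holomorphic map from the disk
to a plane domain never exceeds the largest hyperbolic radius of the domain. For the punctured disk this
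is the \kr\ conjecture. We prove it for every domain when the extremal function has full degree, and no entropy
inequality is needed. We prove it outright, for all $n$, for domains of any connectivity that are close
to a bounded convex or Steiner symmetric domain. We also answer a question of Agler and M\raise.5ex\hbox{c}Carthy on local minima of the entropy.

\section{Introduction}

Let $\Omega$ be a plane domain whose complement has at least two points. For $p\in\Omega$, let
$\phi_p$ be the universal covering map from the unit disk $\D$ onto $\Omega$ with $\phi_p(0)=p$ and $\phi_p'(0)>0$.
The number $\rho_\Omega(p)=\phi_p'(0)$ is the hyperbolic radius of $\Omega$ at $p$. Writing $\hat f(n)$ for the $n^{\rm th}$ Taylor
coefficient of $f$ at $0$, put
\[
K_n(\Omega)=\sup\{|\hat f(n)| : f:\D\to\Omega \text{ holomorphic}\},\qquad n\ge1 .
\]
The Schwarz lemma gives $K_1(\Omega)=\sup\rho_\Omega$, and the functions $\phi_p(z^n)$ show that $K_n(\Omega)\ge K_1(\Omega)$.
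Equality holds for convex domains, by a theorem of W.~Rogosinski \cite{rog}. That it holds for $\D\setminus\{0\}$, where $K_1=2/e$, is the
\kr\ conjecture \cite{krz}, which T.~Zhang has recently proved \cite{zh}. We suggest that these are two cases of one law.

\begin{conjecture}\label{con}
If $K_1(\Omega)$ is finite, then $K_n(\Omega)=K_1(\Omega)$. Moreover, the only extremal functions are
\begin{equation}\label{eqext}
f(z)=\phi_p(\zeta z^n),\qquad |\zeta|=1,\quad \rho_\Omega(p)=K_1(\Omega).
\end{equation}
\end{conjecture}

Let $\cS$ be the set of holomorphic maps $\omega:\D\to\D$ with $\omega(0)=0$, and let $\cB_m$ be the set of Blaschke products in $\cS$
of degree exactly $m$. Every map $f:\D\to\Omega$ is $\phi_p\circ\omega$, with $p=f(0)$ and a unique $\omega\in\cS$.
If $f$ is extremal for $K_n(\Omega)$, then $\omega\in\cB_m$ for some $m\le n$, and we say that $f$ has \emph{full degree} if $m=n$.

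For the punctured disk, J.~Agler and J.~M\raise.5ex\hbox{c}Carthy \cite{am} reduced the full degree case to an entropy inequality for polynomials,
which J.~Lei and Zhang then proved \cite{lz}. That argument depends on the covering map being an exponential.
Our first theorem shows that its conclusion does not depend on the covering map at all.

\begin{theorem}\label{thmA}
Let $\phi$ be any function holomorphic near $0$ with $\phi'(0)\ne0$. Suppose that $\omega$ is a local maximum of
$|\widehat{\phi\circ\omega}(n)|$ on $\cB_n$. Then
\[
|\widehat{\phi\circ\omega}(n)|=|\phi'(0)| .
\]
If $|\phi''(0)|\neq2|\phi'(0)|$, then $\omega(z)=\zeta z^n$ for a unimodular $\zeta$.
\end{theorem}

So Conjecture~\ref{con} holds whenever the extremals have full degree. We shall also dispose of degree $1$.
In particular, the conjecture holds for every domain when $n=2$.

Our second theorem has no hypothesis on the degree. A domain is \emph{Steiner symmetric} if it is symmetric in the real axis and meets
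each vertical line in a connected set.

\begin{theorem}\label{thmB}
Let $D$ be a bounded domain that is convex or Steiner symmetric. There is a compact set $L\subset D$ such that
Conjecture~\ref{con} holds, for all $n$, for every domain $\Omega$ with $L\subset\Omega\subseteq D$.
If $D=\D$, one can take $L=\{|w|\le 0.99\}$.
\end{theorem}

Here $\Omega$ need have no symmetry, and it may be infinitely connected. The proof rests on an extension of Rogosinski's theorem
to non-convex majorants (Theorem~\ref{thmR}). One case of it is this: \emph{if $\phi\in\cS$ and $|\phi'(0)|\ge 60/61$, then
$|\hat f(n)|\le|\phi'(0)|$ for all $f$ subordinate to $\phi$ and all $n\geq 1$.}

The simplest problem to which both methods apply is that of \kr\ with the omitted value moved off center.

\begin{theorem}\label{thmC}
Let $a\in\D$, and suppose that $|a|\ge 4/5$, or $|a|\le 1/(4n)$, or $n\le2$. Define $t\in(0,1]$ by $|a|=e^t(1-t)/(1+t)$.
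If $f:\D\to\D$ is holomorphic and omits $a$, then
\begin{equation}\label{eqC}
|\hat f(n)|\ \le\ 2\cosh t-(t+t^{-1})\sinh t .
\end{equation}
Equality holds exactly for the functions \eqref{eqext} with $\Omega=\D\setminus\{a\}$.
\end{theorem}

At $a=0$ the right-hand side is $2/e$.

We do not prove Conjecture~\ref{con} in general. What remains is to bound the functions of degrees $2,\dots,n-1$.
In particular, we do not know whether \eqref{eqC} holds when $n\ge3$ and $1/(4n)<|a|<4/5$.

Section~\ref{sechist} describes earlier work. Theorem~\ref{thmA} is proved in Sections~\ref{seccrit} and \ref{secA}.
In Section~\ref{secent} the same idea settles a question about the entropy left open in \cite{am}.
Section~\ref{sechar} contains the extension of Rogosinski's theorem, and Sections~\ref{secB} and \ref{secC} the proofs of
Theorems~\ref{thmB} and \ref{thmC}.

\section{History of the problem}\label{sechist}

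Rogosinski \cite{rog} proved that if $D$ is convex and $f:\D\to D$, then
\begin{equation}\label{eqrog}
|\hat f(n)|\le\rho_D(f(0)),\qquad n\ge1 .
\end{equation}
For the punctured disk, J.~Hummel, S.~Scheinberg and L.~Zalcman \cite{hsz} showed that extremals have degree at most $n$, and settled $n=3$.
The work up to $n=5$ is surveyed in \cite{msuv}; for $n=6,7$ see \cite{wik,xie}. Zhang completed the program of \cite{am} with part (ii) of the
following theorem. (He also reports a proof of (i) announced by Mira.)

\begin{theorem}[\cite{zh}]\label{thmZ}
Let $F=e^{-g}$, where $g$ is holomorphic on $\D$ and $\Re g\ge0$.
\begin{enumerate}
\item[(i)] $|\hat F(n)|\le 2/e$ for all $n\ge1$.
\item[(ii)] Suppose $g(z)=ic+\sum_{\ell=1}^m w_\ell\frac{\tau_\ell+z}{\tau_\ell-z}$, with $c$ real, $w_\ell>0$, the $\tau_\ell$ distinct and unimodular, and $1\le m<n$. Then
$|\hat F(n)|\le\frac2e-\frac1{15}\big(1-\frac mn\big)$.
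\end{enumerate}
\end{theorem}

Theorems~\ref{thmA} and \ref{thmB} do not use this result.

We have not found Conjecture~\ref{con} in the literature. It was suggested by the distortion theorems for locally univalent Bloch functions of
X.~Liu and D.~Minda \cite{lm} and of M.~Bonk, Minda and H.~Yanagihara \cite{bmy}, in which the covering of the punctured disk is extremal.
It matters that covering maps are unbranched. For $\phi(w)=w^n$, the ratio of $\hat\phi(n)$ to $\sup(1-|w|^2)|\phi'(w)|$ is
\[
B_n=\frac{n+1}{2n}\Big(\frac{n+1}{n-1}\Big)^{(n-1)/2},\qquad n\ge2,
\]
which tends to $e/2$. Cauchy's estimate gives $K_n\le B_nK_1$ for every domain, and the conjecture says that this factor can be removed.

Our first variation is the critical point equation of \cite{am}, written for a general $\phi$. Second variations are used, in a different way, in \cite{am} and \cite{zh}.
Comparing partial sums of coefficients is J.~Clunie's method \cite{clu}; Lei and Zhang \cite{lz} combine it with summation by parts, as we do.
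The averaging over roots of unity in Section~\ref{sechar} is F.~Wiener's device.

\section{Preliminaries}\label{secpre}

Integrals without limits, norms and inner products are taken with respect to normalized Lebesgue measure on the unit circle $\T$.
Let $\cP_k$ be the polynomials of degree at most $k$, and $P_k$ the orthogonal projection of $L^2(\T)$ onto $\cP_k$.
If $u$ is holomorphic near $0$, then $P_ku$ means its Taylor polynomial. As in \cite{am}, we write $u\jet{k}v$ when $P_ku=P_kv$.
With $n$ fixed, the reflection of $p\in\cP_n$ is $\tilde p(z)=z^n\overline{p(1/\bar z)}$.

\begin{lemma}\label{lemdeg}
Let $\phi$ be holomorphic near $0$, with $\phi'(0)\ne0$. Then $|\widehat{\phi\circ\omega}(n)|$ attains its maximum on $\cS$, and every maximizer
lies in $\cB_1\cup\dots\cup\cB_n$.
\end{lemma}

\begin{proof}
The maximum exists by Montel's theorem. If $\omega$ is not in this union, then $(\hat\omega(1),\dots,\hat\omega(n))$ is an interior point
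of the coefficient body of $\cS$, by the Carath\'eodory--Schur theorem (see \cite{gar}). Varying only $\hat\omega(n)$ then moves $\widehat{\phi\circ\omega}(n)$ over an open disk.
\end{proof}

\begin{lemma}\label{lemabel}
Let $d_1,\dots,d_{n-1}$ be real numbers with sum $0$. If $s_k=\sum_{j=1}^kj^2d_j\ge0$ for $1\le k\le n-1$, then every $d_j$ is $0$.
\end{lemma}

\begin{proof}
Summation by parts gives
\[
0=\sum_{j=1}^{n-1}d_j=\sum_{k=1}^{n-2}\Big(\frac1{k^2}-\frac1{(k+1)^2}\Big)s_k+\frac{s_{n-1}}{(n-1)^2},
\]
so every $s_k$ vanishes.
\end{proof}

\section{The critical points of full degree}\label{seccrit}

In this section $n\ge2$, and $\phi$ and $\omega$ are as in Theorem~\ref{thmA}. Put $f=\phi\circ\omega$ and $h=\phi'\circ\omega$.
After a rotation of $z$ we may assume that $\hat f(n)\ge0$, so that $\omega$ is a local maximum of $\Re\hat f(n)$ on $\cB_n$. Write
\[
\omega=\tilde q/q,\qquad q(z)=\sum_{j=0}^{n-1}q_jz^j ,
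\]
where $q$ has no zeros in $\overline\D$. We are free to multiply $q$ by a positive constant.

For $p\in\cP_{n-1}$ and small real $t$, the function
\begin{equation}\label{eqvar}
\omega_t=\frac{\tilde q+t\tilde p}{q+tp}=\omega+t\,\frac R{q^2}-t^2\,\frac{Rp}{q^3}+O(t^3),\qquad R=q\tilde p-\tilde qp,
\end{equation}
is in $\cB_n$. On $\T$ we have $\bar z^nR=q\bar p-\bar qp$, so $R$ belongs to
\[
V=\{R\in z\cP_{2n-2}:\ \bar z^nR\text{ is purely imaginary on }\T\}.
\]
This space has real dimension $2n-1$. If $R=0$, then $p/q$ is real on $\T$, and hence constant. So the real linear map $p\mapsto R$ has a one-dimensional kernel,
and it maps $\cP_{n-1}$ onto $V$.

\subsection{The first variation}

\begin{lemma}\label{lemfirst}
After scaling $q$, we have $h\jet{n-1}q^2$ and
\begin{equation}\label{eqval}
n\hat f(n)=\sum_{j=0}^{n-1}(n-2j)|q_j|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqvar}, the $n^{\rm th}$ coefficient of $Rh/q^2$ is purely imaginary for every $R\in V$. The coefficients $\hat R(1),\dots,\hat R(n-1)$ are arbitrary complex numbers,
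and $\hat R(n)$ is an arbitrary imaginary number. Hence $h/q^2\jet{n-1}\kappa$ for a real constant $\kappa$, which is not $0$ because $h(0)\neq0$. Now
\[
f'=h\omega'\ \jet{n-1}\ \kappa q^2\omega'=\kappa(q\tilde q'-q'\tilde q),
\]
so $n\hat f(n)=\kappa\sum(n-2j)|q_j|^2$. The sum is positive, since it equals $\int\bar z^{n-1}q^2\omega'=\int|q|^2|\omega'|$.
Therefore $\kappa>0$, and we can scale $q$ to make $\kappa=1$.
\end{proof}

\subsection{The second variation}

Define a polynomial $u$ and a germ $\sigma$ at $0$ by
\[
u=P_{n-2}\Big(\frac{\phi''\circ\omega}{2\,\phi'\circ\omega}\Big),\qquad \sigma=\frac u{1+\omega u}.
\]

\begin{lemma}\label{lemsecond}
If $qy\in\cP_{2n-2}$, then
\begin{equation}\label{eqpos}
\int|y|^2\big(1+2\Re(\omega u)\big)\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
First let $y=R/q$, with $R$ as in \eqref{eqvar}. The coefficient of $t^2$ in $\phi\circ\omega_t$ is
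\[
\frac h{q^2}\Big(-yp+\frac{\phi''\circ\omega}{2\,\phi'\circ\omega}\,y^2\Big).
\]
Since $y(0)=0$, Lemma~\ref{lemfirst} shows that this has the same $n^{\rm th}$ Taylor coefficient as $-yp+uy^2$. At a local maximum, therefore,
\[
\Re\int\bar z^n(-yp+uy^2)\le0 .
\]
On $\T$ we have $\bar z^ny=-2i\bar q\,\Im(p/q)$ and $\omega=z^n\bar q/q$. It follows that
\[
\Re(\bar z^nyp)=\tfrac12|y|^2,\qquad \bar z^ny^2=-\omega|y|^2 .
\]
This proves \eqref{eqpos} when $qy\in V$. Any element of $z\cP_{2n-2}$ can be written as $R_1+iR_2$ with $R_1,R_2\in V$, and its squared modulus on $\T$ is then
$|R_1|^2+|R_2|^2$. So \eqref{eqpos} holds when $qy\in z\cP_{2n-2}$. Dividing $y$ by $z$ does not change the integral.
\end{proof}

The main step is to read \eqref{eqpos} as saying that a Toeplitz matrix is a contraction.

\begin{prop}\label{propcon}
For every $v\in\cP_{n-2}$ we have $\|P_{n-2}(\sigma v)\|\le\|v\|$.
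\end{prop}

\begin{proof}
Let $s=P_{n-2}(\sigma v)$ and $y=v-\omega s$. Then $qy=qv-\tilde qs\in\cP_{2n-2}$, and
\[
uy\ \jet{n-2}\ u(1-\omega\sigma)v=\sigma v\ \jet{n-2}\ s .
\]
The Fourier coefficients of $\bar\omega y=\bar\omega v-s$ vanish beyond index $n-2$. Hence
\[
\int|y|^2\omega u=\langle uy,\bar\omega y\rangle=\langle s,\bar\omega v-s\rangle=\langle\omega s,v\rangle-\|s\|^2 .
\]
Also $\|y\|^2=\|v\|^2+\|s\|^2-2\Re\langle\omega s,v\rangle$. So the left-hand side of \eqref{eqpos} equals $\|v\|^2-\|s\|^2$.
\end{proof}

\section{The proof of Theorem~\ref{thmA}}\label{secA}

There is nothing to prove if $n=1$, so we keep the notation of Section~\ref{seccrit}. By Lemma~\ref{lemfirst} and the chain rule,
$q'/q\jet{n-2}h'/(2h)\jet{n-2}u\omega'$. Since $q\omega'=\tilde q'-\omega q'$, this gives
\begin{equation}\label{eqkey}
q'\ \jet{n-2}\ \sigma\,\tilde q' .
\end{equation}
Let $1\le k\le n-1$, and apply Proposition~\ref{propcon} to $v=P_{k-1}\tilde q'$. By \eqref{eqkey}, $P_{k-1}(\sigma v)=P_{k-1}q'$. Therefore
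\[
\sum_{j=1}^kj^2|q_j|^2\ \le\ \sum_{j=1}^kj^2|q_{n-j}|^2 .
\]
The numbers $d_j=|q_{n-j}|^2-|q_j|^2$, $1\le j\le n-1$, have sum $0$. By Lemma~\ref{lemabel} they all vanish.
So the terms with $j\ge1$ in \eqref{eqval} cancel, and
\[
\hat f(n)=|q_0|^2=|h(0)|=|\phi'(0)| .
\]

If $q$ is constant, then $\omega=\zeta z^n$. Otherwise let $j\ge1$ be the least index with $q_j\ne0$. Then $q_{n-i}=0$ for $1\le i<j$, and the coefficient of $z^{j-1}$ in
\eqref{eqkey} gives $q_j=\sigma(0)\bar q_{n-j}$. Since $|q_j|=|q_{n-j}|$, the number $\sigma(0)=\phi''(0)/(2\phi'(0))$ is unimodular. \qed

\medskip
We now return to domains. Assume that $K_1(\Omega)$ is finite.

\begin{cor}\label{corred}
Conjecture~\ref{con} holds for $\Omega$ and $n$ if and only if
\begin{equation}\label{eqred}
|\widehat{\phi_p\circ\omega}(n)|<K_1(\Omega)
\end{equation}
for all $p\in\Omega$ and all $\omega\in\cB_m$ with $1\le m\le n-1$.
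\end{cor}

\begin{proof}
Necessity is clear. Assume \eqref{eqred}, and let $f=\phi_p\circ\omega$ satisfy $|\hat f(n)|\ge K_1(\Omega)$. For this $p$, every maximizer in Lemma~\ref{lemdeg} lies in $\cB_n$.
By Theorem~\ref{thmA} the maximum is $\rho_\Omega(p)$. Hence $|\hat f(n)|=\rho_\Omega(p)=K_1(\Omega)$, and $\omega$ is itself a maximizer.
The function $(1-|w|^2)|\phi_p'(w)|=\rho_\Omega(\phi_p(w))$ has a maximum at $0$, so $\phi_p''(0)=0$. Theorem~\ref{thmA} now gives $\omega=\zeta z^n$.
\end{proof}

\begin{prop}\label{proploc}
If $f:\D\to\Omega$ is locally univalent and $n\ge2$, then $|\hat f(n)|<K_1(\Omega)$. In particular \eqref{eqred} holds when $m=1$, and Conjecture~\ref{con} holds when $n=2$.
\end{prop}

\begin{proof}
By the Schwarz--Pick lemma, $(1-|z|^2)|f'(z)|\le K_1(\Omega)$. So for $0<r<1$, the function $(1-r^2)f'(rz)/K_1(\Omega)$ is zero-free and bounded by $1$.
Apply Theorem~\ref{thmZ}(i) to its coefficient of index $n-1$, with $r^2=(n-1)/(n+1)$. This gives $|\hat f(n)|\le\frac2eB_nK_1(\Omega)$. Finally,
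\[
\log(2B_n)=1+\frac n2\int_{-1/n}^{1/n}\log(1+x)\,dx<1 . \qedhere
\]
\end{proof}

\section{Local minima of the entropy}\label{secent}

Let $\gamma=\tilde\gamma$ be a polynomial of degree $n$ with all its zeros on $\T$. Define $T$ on $\cP_n$ by $Tv=P_n(v\log|\gamma|^2)$.
Suppose that $\gamma$ has simple zeros and is a local minimum of $\int|\gamma|^2\log|\gamma|^2$ among such polynomials. Agler and M\raise.5ex\hbox{c}Carthy \cite[Section~8]{am} showed that
\begin{equation}\label{eqent}
T\gamma=-\gamma,\qquad T\ge-3 .
\end{equation}
They asked whether, up to rotations, $e^{-1}(1+z^n)$ is the only solution of \eqref{eqent}. It is.

\begin{theorem}
If $\gamma$ satisfies \eqref{eqent}, then $\gamma(z)=c+\bar cz^n$ with $|c|=1/e$.
\end{theorem}

\begin{proof}
Let $G=1+2\log\gamma$, which is in $H^2$, and let $b=P_n(G\gamma)$. Then $\tilde b=P_n(\bar G\gamma)$, so $b+\tilde b=2(T+1)\gamma=0$. Consequently the numbers
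$d_j=\Re\big(\hat b(j)\overline{\hat\gamma(j)}\big)$ satisfy $d_{n-j}=-d_j$. Differentiating $G\gamma$ gives
\begin{equation}\label{eqG}
b'\ \jet{n-1}\ (G+2)\gamma' .
\end{equation}
For $1\le k\le n-1$ and $v=P_{k-1}\gamma'$, it follows that
\[
0\le\langle(T+3)v,v\rangle=\Re\langle(G+2)v,v\rangle=\sum_{j=1}^kj^2d_j .
\]
By Lemma~\ref{lemabel}, $d_1=\dots=d_{n-1}=0$.

Suppose that $\hat\gamma(j)\ne0$ for some $1\le j\le n-1$, and take the least such $j$. Then \eqref{eqG} gives $\hat b(j)=(G(0)+2)\hat\gamma(j)$, so $\Re G(0)+2=0$.
This number is the diagonal entry of the positive semidefinite Toeplitz matrix $T+3$. Hence $T=-3$, contrary to $T\gamma=-\gamma$.
So $\gamma=c+\bar cz^n$. For this polynomial $T\gamma=(1+\log|c|^2)\gamma$, and therefore $|c|=1/e$.
\end{proof}

\section{Rogosinski's theorem without convexity}\label{sechar}

For $\phi\in H^1$ with $\phi'(0)\ne0$, define
\[
\nu_\phi(\zeta)=2\Re\frac{\phi(\zeta)-\phi(0)}{\zeta\,\phi'(0)}-1,\qquad\zeta\in\T .
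\]
Let $\Lambda(\phi)$ be the infimum of the averages of $\nu_\phi$ over subsets of $\T$ of measure $1/31$. Then $\Lambda$ is continuous in the $H^1$ norm.
If $\phi$ is convex, then $\nu_\phi\ge0$, and this gives \eqref{eqrog}. We shall show that positivity on average is enough.

\begin{theorem}\label{thmR}
If $\Lambda(\phi)\ge0$, then for all $\omega\in\cS$ and all $n\ge1$,
\[
|\widehat{\phi\circ\omega}(n)|\ \le\ |\phi'(0)|\,\Big(1-\Lambda(\phi)\big(1-|\hat\omega(n)|\big)\Big).
\]
In particular, if $\Lambda(\phi)>0$, then $|\widehat{\phi\circ\omega}(n)|<|\phi'(0)|$ unless $\omega=\zeta z^n$ with $|\zeta|=1$.
\end{theorem}

The proof depends on an inequality of Harnack type whose constant is independent of $n$.

\begin{lemma}\label{lemhar}
Let $\omega\in\cS$ and $\zeta\in\T$, and let $M(\zeta)$ be the $n^{\rm th}$ Taylor coefficient of $\omega/(1-\bar\zeta\omega)$. Then
\[
0\ \le\ 1-\Re M(\zeta)\ \le\ 31\,\big(1-\Re\hat\omega(n)\big).
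\]
\end{lemma}

\begin{proof}
Replacing $\omega(z)$ by $\bar\zeta\omega(\zeta^{1/n}z)$, we may assume that $\zeta=1$. Put $E=1-\Re M(1)$ and $\delta=1-\Re\hat\omega(n)$.
Let $\Pi_z(\tau)=(1-|z|^2)/|\tau-z|^2$ be the Poisson kernel. There is a probability measure $\mu$ on $\T$ with
\[
\frac{1-|\omega(z)|^2}{|1-\omega(z)|^2}=\int\Pi_z\,d\mu ,\qquad M(1)=\int\bar\tau^n\,d\mu(\tau).
\]
Thus $E=\frac12\int|1-\tau^n|^2d\mu\ge0$.

Fix $0<b<1$, and let $\av$ denote the average over the $n$ solutions $z$ of $z^n=b$. Then $\av\Pi_z(\tau)=\Pi_b(\tau^n)$. For $\xi\in\T$,
\[
\frac{1+b}{1-b}-\Pi_b(\xi)=\frac{1+b}{1-b}\cdot\frac{b\,|1-\xi|^2}{|\xi-b|^2}\ \ge\ \frac b{1-b^2}\,|1-\xi|^2 .
\]
Taking $\xi=\tau^n$ and integrating against $\mu$, we get
\begin{equation}\label{eqh1}
E\le\frac{1-b^2}{2b}\Big(\frac{1+b}{1-b}-\Gamma\Big),\qquad\text{where }\ \Gamma=\av\frac{1-|\omega|^2}{|1-\omega|^2}.
\end{equation}
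We need a lower bound for $\Gamma$.

The function $W(\xi)=\sum_{k\ge1}\hat\omega(kn)\xi^{k-1}$ is bounded by $1$ on $\D$, and $\av\omega=bW(b)$. Put $\kappa=\Re W(b)$.
Harnack's inequality for $1-\Re W$ gives
\begin{equation}\label{eqh2}
1-\kappa\le\frac{1+b}{1-b}\,\delta .
\end{equation}
Let $\beta=\sqrt{1-b^2}$. If $z^n=b$, the Cauchy--Schwarz inequality gives
\[
\Big|\int\omega\bar\tau^n\Pi_z-b\,\omega(z)\Big|
=\Big|\int\big(\omega-\omega(z)\big)\overline{(\tau^n-b)}\,\Pi_z\Big|\le\beta\sqrt{1-|\omega(z)|^2}.
\]
Moreover $\av\int\omega\bar\tau^n\Pi_z=\int W(\tau^n)\Pi_b(\tau^n)=W(b)$. Averaging and taking real parts, we obtain
\begin{equation}\label{eqh3}
\av\sqrt{1-|\omega|^2}\ \ge\ \beta\kappa .
\end{equation}
Let $\lambda=\beta/(1-b)^2$. For $w\in\D$ and $x=\sqrt{1-|w|^2}$,
\begin{align*}
\frac{x^2}{|1-w|^2}&\ge2\lambda x-\lambda^2|1-w|^2=2\lambda x+\lambda^2x^2-2\lambda^2(1-\Re w)\\
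&\ge2\lambda(1+\lambda\beta)x-\lambda^2\beta^2-2\lambda^2(1-\Re w).
\end{align*}
Put $w=\omega(z)$, average, and use \eqref{eqh3}. The result is
\begin{align*}
\Gamma&\ge2\lambda\beta(1+\lambda\beta)\kappa-\lambda^2\beta^2-2\lambda^2(1-b\kappa)\\
&=\frac{1+b}{1-b}-\frac{2(1+b)(2-b)}{(1-b)^3}\,(1-\kappa).
\end{align*}
Together with \eqref{eqh1} and \eqref{eqh2}, this yields
\[
E\le\frac{(1+b)^3(2-b)}{b(1-b)^3}\,\delta .
\]
When $b=1/6$ the constant is $3773/125<31$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmR}]
We may assume that $\phi(0)=0$ and $\phi'(0)=1$. After a rotation of $z$, we may also assume that $f=\phi\circ\omega$ has $\hat f(n)\ge0$. Write $\nu=\nu_\phi$.
For $k\ge1$ we have $\hat\phi(k)=\int\bar\zeta^{k-1}\nu(\zeta)$, so
\[
\phi(w)=\int\frac w{1-\bar\zeta w}\,\nu(\zeta).
\]
Hence $1-\hat f(n)=\int E\nu$, where $E(\zeta)=1-\Re M(\zeta)$. The mean of $E$ is $\delta=1-\Re\hat\omega(n)$, and $0\le E\le31\delta$ by Lemma~\ref{lemhar}.

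Choose a set $A$ of measure $1/31$ and a constant $c$ so that $\nu\le c$ on $A$ and $\nu\ge c$ off $A$. The function $E-31\delta\,1_A$ has mean $0$, and its product with $\nu-c$ is non-negative. So
\[
1-\hat f(n)=\int E\nu\ \ge\ 31\delta\int_A\nu\ \ge\ \delta\Lambda(\phi)\ \ge\ \Lambda(\phi)\big(1-|\hat\omega(n)|\big). \qedhere
\]
\end{proof}

We shall use two ways of checking the hypothesis.

\begin{lemma}\label{lemschur}
Let $\phi:\D\to\D$ be holomorphic, with $\phi(0)=p$ and $\phi'(0)=r(1-|p|^2)>0$. Then
\[
r\,\Lambda(\phi)\ \ge\ 1-61(1-r)-\frac{2|p|}{1-|p|}.
\]
\end{lemma}

\begin{proof}
The function $\chi=(\phi-p)/(1-\bar p\phi)$ is in $\cS$, and $\chi'(0)=r$. On $\T$,
\[
\frac r2(\nu_\phi+1)=\Re\frac{\chi/\zeta}{1+\bar p\chi}\ \ge\ \Re\frac\chi\zeta-\frac{|p|}{1-|p|}.
\]
The function $1-\Re(\chi/\zeta)$ is non-negative and has mean $1-r$. So its average over a set of measure $1/31$ is at most $31(1-r)$.
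\end{proof}

Taking $p=0$ gives the statement about $60/61$ in the Introduction.

\begin{lemma}\label{lemconv}
Let $\Phi(w)=w+\cdots$ map $\D$ conformally onto a convex domain. Then $\Re(\Phi(w)/w)\ge1/2$ on $\D$. If the domain is not a half-plane, then
$\Re(\Phi(\zeta)/\zeta)>1/2$ at every $\zeta\in\T$ where $\Phi$ has a finite radial limit.
\end{lemma}

\begin{proof}
The first assertion is the Marx--Strohh\"acker theorem. T.~Sheil-Small \cite{ss} and T.~Suffridge \cite{suf} proved that, for $\zeta\in\D$, the function
\[
H(w)=\frac{2w\Phi'(w)}{\Phi(w)-\Phi(\zeta)}-\frac{w+\zeta}{w-\zeta}
\]
has non-negative real part on $\D$. This persists at a point $\zeta\in\T$ where the radial limit is finite. Now
$H(w)=1+2\big(1/\zeta-1/\Phi(\zeta)\big)w+\cdots$, so Carath\'eodory's inequality gives $|1-\zeta/\Phi(\zeta)|\le1$, that is, $\Re(\Phi(\zeta)/\zeta)\ge1/2$.
Equality forces $H=(1+\epsilon w)/(1-\epsilon w)$ with $|\epsilon|=1$. Integrating, we find that $\Phi-\Phi(\zeta)$ is then a multiple of $(w-\zeta)/(1-\epsilon w)$, and the domain is a half-plane.
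\end{proof}

\section{The proof of Theorem~\ref{thmB}}\label{secB}

In this section $\phi_p$ denotes the Riemann map of $D$ at $p$. Since $D$ is bounded, $\rho_D$ tends to $0$ at the boundary.

\begin{lemma}\label{lemcomp}
Suppose that $f_k:\D\to D$ are holomorphic, $n_k\geq 1$, and $\liminf|\hat f_k(n_k)|\ge K_1(D)$. Then a subsequence of $f_k(0)$ converges to a point $p\in D$ with $\Lambda(\phi_p)>0$.
\end{lemma}

\begin{proof}
Let $D$ be convex. By \eqref{eqrog}, the points $f_k(0)$ stay in a compact subset of $D$. For every $p$, Lemma~\ref{lemconv} shows that $\nu_{\phi_p}>0$ almost everywhere, so $\Lambda(\phi_p)>0$.

Now let $D$ be Steiner symmetric, and let $x\in D\cap\R$. By a theorem of M.~Robertson \cite{rob}, the function $w\phi_x'(w)$ is typically real.
So there is a unique probability measure $\mu_x$ on $[0,\pi]$ with
\[
\phi_x=x+\rho_D(x)\int\Phi_\theta\,d\mu_x(\theta),\qquad\Phi_\theta(w)=\int_0^w\frac{dz}{1-2z\cos\theta+z^2}.
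\]
The map $\Phi_\theta$ takes $\D$ onto a strip if $0<\theta<\pi$, and onto a half-plane otherwise. Because $D$ is bounded, $\mu_x$ is not concentrated on $\{0,\pi\}$ or on $\{\pi/2\}$.
Lemma~\ref{lemconv} and Fatou's lemma therefore give $\nu_{\phi_x}>0$ almost everywhere, so $\Lambda(\phi_x)>0$.

The hyperbolic geodesics orthogonal to $D\cap\R$ fill $D$. So we can write $f_k=\phi_{x_k}\circ\omega_k$, where $x_k$ is real and $\omega_k$ is a self-map of $\D$ with $\omega_k(0)=iy_k$, $y_k\in\R$.
Applying \eqref{eqrog} to each $\Phi_\theta\circ\omega_k$ gives
\[
|\hat f_k(n_k)|\le\rho_D(x_k)\int\frac{1-y_k^2}{|1-y_k^2-2iy_k\cos\theta|}\,d\mu_{x_k}(\theta).
\]
The integrand is at most $1$ and decreases as $|y_k|$ increases. Hence $\rho_D(x_k)\to K_1(D)$, and the integral tends to $1$.
Along a subsequence, $x_k\to x\in D$, and then $\mu_{x_k}\to\mu_x$ weakly. As $\mu_x$ is not concentrated at $\pi/2$, we must have $y_k\to0$. So $f_k(0)\to x$.
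\end{proof}

Fix a Riemann map of $D$, and let $L_k$ be the image of $\{|w|\le1-1/k\}$ under it. Suppose that no $L_k$ has the required property. Then there are domains
$L_k\subset\Omega_k\subseteq D$, integers $n_k$, and maps $f_k:\D\to\Omega_k$, not of the form \eqref{eqext}, with $|\hat f_k(n_k)|\ge K_1(\Omega_k)$.

The hyperbolic radius increases with the domain, so $\rho_{\Omega_k}\to\rho_D$ locally uniformly and $K_1(\Omega_k)\to K_1(D)$.
By Lemma~\ref{lemcomp}, we may assume that $p_k=f_k(0)\to p$, where $\Lambda(\phi_p)>0$.

Let $\psi_k$ be the covering map of $\Omega_k$ at $p_k$. Then $\psi_k=\phi_{p_k}\circ\chi_k$, with $\chi_k\in\cS$ and $\chi_k'(0)\to1$. So $\psi_k\to\phi_p$ locally uniformly.
By Littlewood's subordination theorem, $\|\psi_k\|\le\|\phi_{p_k}\|$. The square of the right-hand side is the Poisson integral of $|\phi_p|^2$ at $\phi_p^{-1}(p_k)$, which tends to $\|\phi_p\|^2$.
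Therefore $\psi_k\to\phi_p$ in $H^2$, and $\Lambda(\psi_k)>0$ for large $k$. Theorem~\ref{thmR} now gives
\[
K_1(\Omega_k)\le|\hat f_k(n_k)|\le\rho_{\Omega_k}(p_k)\le K_1(\Omega_k),
\]
and shows that $f_k=\psi_k(\zeta z^{n_k})$. So $f_k$ has the form \eqref{eqext}, a contradiction.

Finally, let $\{|w|\le0.99\}\subset\Omega\subseteq\D$, and let $f:\D\to\Omega$ satisfy $|\hat f(n)|\ge K_1(\Omega)$. Put $p=f(0)$.
By \eqref{eqrog} for the disk, $1-|p|^2\ge K_1(\Omega)\ge0.99$, so $|p|\le0.1$. Then
\[
r=\frac{\rho_\Omega(p)}{1-|p|^2}\ \ge\ \frac{0.99^2-|p|^2}{0.99\,(1-|p|^2)}\ >\ 0.989 .
\]
Since $61(0.011)+2/9<1$, Lemma~\ref{lemschur} shows that $\Lambda$ is positive for the covering map of $\Omega$ at $p$. As before, $f$ has the form \eqref{eqext}. \qed

\section{The proof of Theorem~\ref{thmC}}\label{secC}

We may assume that $0\le a<1$. Let $\Omega=\D\setminus\{a\}$. The map $u\mapsto p=(a-u)/(1-au)$ takes $\D\setminus\{0\}$ onto $\Omega$. If $|u|=e^{-s}$, then
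\begin{equation}\label{eqrho}
\rho_\Omega(p)=\frac{2se^{-s}(1-a^2)}{|1-au|^2}=(1-|p|^2)\,\frac s{\sinh s}.
\end{equation}
For fixed $s$ this is largest when $u=e^{-s}$. Its derivative in $s$ then vanishes only when $ae^{-s}=(1-s)/(1+s)$, that is, when $s=t$.
Substituting shows that $K_1(\Omega)$ is the right-hand side of \eqref{eqC}. So we must prove Conjecture~\ref{con} for $\Omega$.
The case $n=1$ is the Schwarz lemma, and $n=2$ is in Proposition~\ref{proploc}.

\emph{Suppose $a\ge4/5$.} Let $|\hat f(n)|\ge K_1(\Omega)$ and $p=f(0)$. We have $s/\sinh s\ge1-s^2/6$. So \eqref{eqrog} and \eqref{eqrho} give
\[
1-|p|^2\ge K_1(\Omega)\ge\rho_\Omega(0)\ge1-\tfrac16\log^2(5/4)>0.99 ,
\]
and $|p|<0.1$. By the triangle inequality for the hyperbolic metric of $\D$, the point $u$ corresponding to $p$ satisfies
\[
\frac{1+|u|}{1-|u|}\ \ge\ \frac{1+a}{1-a}\cdot\frac{1-|p|}{1+|p|}\ \ge\ \frac{81}{11}.
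\]
Hence $s\le\log(46/35)<0.275$. In Lemma~\ref{lemschur} we have $r=s/\sinh s$, and
\[
61(1-r)+\frac{2|p|}{1-|p|}\le\frac{61\,(0.275)^2}6+\frac29<1 .
\]
So $\Lambda(\phi_p)>0$, and Theorem~\ref{thmR} shows that $f$ has the form \eqref{eqext}.

\emph{Suppose $a\le1/(4n)$ and $n\ge2$.} We verify \eqref{eqred}. Let $f=\phi_p\circ\omega$, where $\omega\in\cB_m$ and $m<n$. Then
\[
f=\frac{a-e^{-g}}{1-ae^{-g}}=a-(1-a^2)\sum_{k\ge1}a^{k-1}e^{-kg},
\]
where $g$ is $\omega$ followed by a conformal map onto the right half-plane. Each $kg$ has the form in Theorem~\ref{thmZ}(ii), so
\[
|\hat f(n)|\le\frac2e(1+a)\Big(1-\frac e{30n}\Big).
\]
On the other hand, taking $u=1/e$ in \eqref{eqrho} gives
\[
K_1(\Omega)\ge\frac2e(1+a)(1-a)\Big(1+\frac{2a}e\Big).
\]
Since $a\le1/8$,
\[
1-(1-a)\Big(1+\frac{2a}e\Big)=a\Big(1-\frac2e+\frac{2a}e\Big)\le0.36\,a\le\frac{0.09}n<\frac e{30n}.
\]
Thus \eqref{eqred} holds, and Corollary~\ref{corred} finishes the proof. \qed

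\begin{thebibliography}{99}

\bibitem{am} J.~Agler and J.~E. M\raise.5ex\hbox{c}Carthy, The Krzy\.z conjecture and an entropy conjecture, \emph{J. Anal. Math.} 144 (2021), 207--226.

\bibitem{bmy} M.~Bonk, D.~Minda and H.~Yanagihara, Distortion theorems for locally univalent Bloch functions, \emph{J. Anal. Math.} 69 (1996), 73--95.

\bibitem{clu} J.~Clunie, On meromorphic schlicht functions, \emph{J. London Math. Soc.} 34 (1959), 215--216.

\bibitem{gar} J.~B. Garnett, \emph{Bounded Analytic Functions}, revised edition, Springer, 2007.

\bibitem{hsz} J.~A. Hummel, S.~Scheinberg and L.~Zalcman, A coefficient problem for bounded nonvanishing functions, \emph{J. Anal. Math.} 31 (1977), 169--190.

\bibitem{krz} J.~Krzy\.z, Coefficient problem for bounded non-vanishing functions, \emph{Ann. Polon. Math.} 20 (1968), 314.

\bibitem{lz} J.~Lei and T.~Zhang, Proof of the Agler--McCarthy entropy conjecture, arXiv:2605.03949.

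\bibitem{lm} X.~Liu and D.~Minda, Distortion theorems for Bloch functions, \emph{Trans. Amer. Math. Soc.} 333 (1992), 325--338.

\bibitem{msuv} M.~J. Mart\'in, E.~T. Sawyer, I.~Uriarte-Tuero and D.~Vukoti\'c, The Krzy\.z conjecture revisited, \emph{Adv. Math.} 273 (2015), 716--745.

\bibitem{rob} M.~S. Robertson, On the theory of univalent functions, \emph{Ann. of Math.} 37 (1936), 374--408.

\bibitem{rog} W.~Rogosinski, On the coefficients of subordinate functions, \emph{Proc. London Math. Soc.} (2) 48 (1943), 48--82.

\bibitem{ss} T.~Sheil-Small, On convex univalent functions, \emph{J. London Math. Soc.} (2) 1 (1969), 483--492.

\bibitem{suf} T.~J. Suffridge, Some remarks on convex maps of the unit disk, \emph{Duke Math. J.} 37 (1970), 775--777.

\bibitem{wik} F.~Wikstr\"om, A computer-assisted proof of Krzy\.z's conjecture for the sixth coefficient, arXiv:2610.15206.

\bibitem{xie} X.~Xie, Krzy\.z's conjecture for the seventh coefficient, arXiv:2611.00397.

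\bibitem{zh} T.~Zhang, A quantitative full degree theorem and a proof of the Krzy\.z conjecture, arXiv:2612.21364.

\end{thebibliography}

\end{document}
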